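\documentclass[aps,prx,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\mtc}{m_\mathrm{tc}}
\newcommand{\Teq}{T_\mathrm{eq}}

\begin{document}

\title{Exact Phase Diagram and Universality of a Dissipative Discrete Time Crystal in a Frustrated Magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-dimensional short-range magnet that is flipped by periodic $\pi$-pulses and coupled to a thermal bath, and solve its discrete time crystal (DTC) transition without a mean-field approximation.
The magnet is a stack of frustrated sawtooth chains, in which every spin flip changes the energy by $0$ or $\pm\Delta$.
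In the weak-coupling limit of the Bloch-Redfield equation, its steady state is then an Onsager Ising state at every drive frequency, with all Floquet sidebands included.
We obtain the phase boundary and the DTC order parameter in closed form.
For an ohmic bath, we prove that the transition is reentrant in the pulse interval and that the order-parameter exponent is $1/8$.
We also bound the Laplace-transformed autocorrelations above and below by those of Glauber dynamics, which identifies the dynamical universality class.
The solution allows a longitudinal field of any strength, as well as coherent and random pulse errors whose rates are any fixed multiple of the damping rate.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known with certainty about critical phenomena comes from a few solvable models, above all the two-dimensional Ising model~\cite{Onsager,Yang}.
Periodically driven matter has phases that do not exist in equilibrium, but it has few such models.

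One of these phases is the discrete time crystal (DTC), which responds to a drive of period $\tau$ with a longer period~\cite{DTC}.
A bath can protect a DTC by removing the heat that the drive supplies~\cite{ElseBath,Gong}.
Chinzei and Ikeda~\cite{CI} proposed that an ordinary thermal bath does this for an Ising magnet flipped by $\pi$-pulses.
From a mean-field treatment of the Bloch-Redfield (BR) equation, they found an order-parameter exponent $1/2$, a relaxation time diverging as $|T-T_c|^{-1}$, and a transition that is reentrant in $\tau$.
They left open what happens beyond that approximation.

Other work has approached this question from several sides.
Simulations of classical DTCs give Ising exponents~\cite{Gambetta,Yue} and a dynamical exponent compatible with Glauber dynamics~\cite{Yue}, as a field-theoretic argument suggests~\cite{GJH}.
DTCs built on Toom's rule tolerate general perturbations~\cite{Bennett,Machado,McGinley}, but they need a drive or feedback that performs error correction, and their critical points are known only numerically.
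Recently, a rate theory and simulations of short chains have supported a DTC cooled by lossy auxiliary spins~\cite{Raman}.

However, to our knowledge, no short-range DTC in a thermal bath has been solved with the effect of the drive on the dissipation retained.
One can interleave Glauber dynamics with exact spin flips, but this discards the Floquet sidebands that cause the reentrance.
The known general conditions for a Gibbs steady state of a driven system require a high frequency~\cite{Shirai}.

In this paper, we give such a solution for all frequencies.
It combines two known facts.
A driven oscillator has only one transition energy, and therefore reaches a Boltzmann distribution at a ``quasitemperature''~\cite{Breuer,Diermann}.
Fluctuating spins can couple magnetic chains through entropy alone~\cite{Villain,Saglam}.
We use the second fact to build a magnet that has one transition energy and still orders.
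This yields the exact phase diagram, a proof of reentrance, and the static and dynamical universality classes.
Like the analytic part of Ref.~\cite{CI}, our results concern the weak-coupling limit.

The rest of the paper is arranged as follows.
Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:exact} gives its steady state and its relation to Glauber dynamics.
Section~\ref{sec:trans} treats the transition, Sec.~\ref{sec:rigid} the rigidity, and Sec.~\ref{sec:ex} possible realizations.
Section~\ref{sec:fin} states the limits of the results.
The longer proofs are in the Appendices.

\section{Model of time crystal in a frustrated magnet}\label{sec:model}

\subsection{Stacked sawtooth chains and basic picture}

We place base spins $s_j=\pm1$ on an $L\times L$ periodic square lattice, with $L\ge4$ even.
Horizontal neighbors are coupled ferromagnetically:
\begin{align}
H_0=-J\sum_j\sigma^z_j\sigma^z_{j+\hat x},\qquad J>0 .
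\end{align}
Each vertical bond $(j,j+\hat y)$ carries an apex spin $a_j=\pm1$, so each column is a sawtooth chain~\cite{Sawtooth}.
We restrict every triangle to the six ground states of the frustrated energy
\begin{align}
-J_0\,(s_js_{j+\hat y}+s_{j+\hat y}a_j-s_ja_j),\qquad J_0>0. \label{eq:tri}
\end{align}
Explicitly, $a_j$ is free if $s_j=s_{j+\hat y}$, and $a_j=s_{j+\hat y}$ otherwise.
The Hilbert space is spanned by these allowed configurations $\eta=(s,a)$.
The index $i$ runs over both kinds of spin, and local operators are projected onto this space.
Appendix~\ref{app:free} gives a version without any constraint.

Two properties make the model solvable.
First, an allowed flip changes $H_0$ by $0$ or $\pm\Delta$, where $\Delta=4J$.
Second, an aligned vertical bond has twice as many states as an antialigned one.
The rows are thus coupled strongly enough to order, although their coupling never enters a transition energy.

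The spins evolve under $H_0+b\sum_i\sigma^z_i$, where the field $b$ is arbitrary.
At $t=n\tau$, a $\pi$-pulse $F=\prod_i\sigma_i^x$ reverses them all.
We write $U(t,t')$ for the resulting propagator and set $\Omega=\pi/\tau$ and $\hbar=k_B=1$.

\subsection{Bloch-Redfield equation}

As in Ref.~\cite{CI}, each spin component couples to its own bath at temperature $T>0$.
Between pulses,
\begin{align}
\partial_t\rho&=-i\Big[H_0+b\sum_i\sigma^z_i+\lambda V(t),\rho\Big]
-\lambda\sum_{i,\mu}g_\mu\big([\sigma_i^\mu,\Sigma_i^\mu(t)\rho]+\mathrm{h.c.}\big),\label{eq:BR}\\
\Sigma_i^\mu(t)&=\int_0^\infty dt'\,\gamma(t')\,U(t,t-t')\,\sigma_i^\mu\,U^\dagger(t,t-t').
\end{align}
Here $g_x,g_y,g_z>0$ and $\gamma(t)=\int d\epsilon\,\tg(\epsilon)e^{-i\epsilon t}$.
The spectrum $\tg$ is any positive, smooth, rapidly decreasing function with $\tg(-\epsilon)=e^{-\epsilon/T}\tg(\epsilon)$.
Our main example is the ohmic bath of Ref.~\cite{CI},
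\begin{align}
\tg(\epsilon)=\frac{\epsilon\,e^{-\epsilon^2/2\Lambda^2}}{1-e^{-\epsilon/T}}.\label{eq:ohmic}
\end{align}

We allow two further imperfections.
The perturbation $V(t)=V(t+\tau)$ is a sum of uniformly bounded finite-range terms, each acting on at most $r$ spins ($r\ge2$).
It need not have any symmetry.
In addition, the $n$th pulse is followed by the error
\begin{align}
\exp\Big(-i\sum_i\theta_{i,n}\sigma_i^x\Big),\qquad \theta_{i,n}=\lambda h+\sqrt\lambda\,\xi_{i,n}.\label{eq:err}
\end{align}
The $\xi_{i,n}$ are independent, identically distributed and bounded, with mean zero and variance $q\tau$, and we average over them.
The kernel $\Sigma_i^\mu$ uses the error-free propagator, as is consistent at first order in $\lambda$.

We assume the nonresonance condition
\begin{align}
n\Delta\tau/\pi\notin\mathbb Z\qquad(n=1,\dots,r),\label{eq:NR}
\end{align}
which excludes a discrete set of intervals.
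For $h=V=0$ it can be dropped, provided that the initial state is diagonal in $\eta$ (Appendix~\ref{app:limit}).
Throughout, we first take $\lambda\to0$ at fixed $u=\lambda t$, and then $L\to\infty$.

\section{Exact solution at weak coupling}\label{sec:exact}

\subsection{Steady state}

In the frame that follows $U(t,0)$, the state converges to the solution of
\begin{align}
\partial_u\rho=\mL\rho=-i[Q,\rho]+\mD\rho+\Gamma\sum_i(\sigma_i^z\rho\sigma_i^z-\rho).\label{eq:L}
\end{align}
Appendix~\ref{app:limit} derives this equation with the following properties.

(i) The Hamiltonian $Q$ contains $h$, $V$ and the Lamb shift, and it commutes with $H_0$.
It is a sum of uniformly bounded terms, each of which changes spins only in a bounded region.

(ii) The dephasing rate $\Gamma$ is positive.

(iii) The dissipator $\mD$ has Lindblad form and does not mix diagonal with off-diagonal matrix elements.
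On the diagonal, it performs each allowed flip that lowers $H_0$ by $\omega$ at the rate
\begin{align}
W(\omega)=q+2\pi\sum_{k\in\mathbb Z}w_k\,\tg(\omega+k\Omega).\label{eq:W}
\end{align}
The sideband weights satisfy $w_k=w_{-k}\ge0$ and $\sum_kw_k=g_x+g_y$.
For $b=0$, they are $w_0=g_x$ and $w_k=4g_y/\pi^2k^2$ for odd $k$, and the others vanish.

Because of the sidebands, $\ln[W(\omega)/W(-\omega)]$ is in general not linear in $\omega$, so the rates define no temperature.
In our magnet, however, only $\omega=0,\pm\Delta$ occur, and an odd function on these three points is linear.
We define
\begin{align}
R=\frac{W(\Delta)}{W(-\Delta)},\qquad \beta_*=\frac{\ln R}{\Delta}.
\end{align}
Then $W(\omega)=e^{\beta_*\omega}W(-\omega)$ for every flip, and $\mD$ annihilates
\begin{align}
\rho_*\propto e^{-\beta_*H_0}.\label{eq:Gibbs}
\end{align}
The other two terms of Eq.~\eqref{eq:L} annihilate it as well.
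Hence $\rho_*$ is the exact steady state, and Appendix~\ref{app:comp} shows that it is unique and attracting for each $L$.
Only the summed rates are balanced, and not the individual sidebands.
Accordingly, $\beta_*$ need not equal $1/T$ and can even be negative.

Summing over the apex spins gives a weight $2$ to each aligned vertical bond and $1$ to each antialigned one.
The base spins therefore follow the Ising distribution
\begin{align}
\mu(s)\propto\exp\sum_j\big(K_1s_js_{j+\hat x}+K_2s_js_{j+\hat y}\big),\qquad K_1=\tfrac14\ln R,\quad K_2=\tfrac12\ln2.\label{eq:Ising}
\end{align}

\subsection{Comparison with Glauber dynamics}

The steady state alone does not show that oscillations persist.
For a real function $f(s)$ of the base spins, we therefore consider
\begin{align}
C_f(u)=\Tr\big[f\,e^{u\mL}(f\rho_*)\big],\qquad \hat C_f(p)=\int_0^\infty du\,e^{-pu}C_f(u).
\end{align}
If $f$ is odd under spin reversal, each pulse changes its sign.
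Its autocorrelation in the laboratory frame is then
\begin{align}
\langle f(t)f(0)\rangle=(-1)^{\lfloor t/\tau\rfloor}C_f(\lambda t).\label{eq:lab}
\end{align}

Let $-\GG$ be the generator of the undriven heat-bath Glauber dynamics for $\mu$:
\begin{align}
(\GG f)(s)=\sum_j\frac{\mu(s^j)}{\mu(s)+\mu(s^j)}\,[f(s)-f(s^j)],
\end{align}
where $s^j$ is $s$ with spin $j$ flipped.
There are constants $\kappa_1,\kappa_2>0$ such that, for all $L$, $f$ and $p>0$,
\begin{align}
\big\langle f,(p+\kappa_2\GG)^{-1}f\big\rangle_\mu\le\hat C_f(p)\le\big\langle f,(p+\kappa_1\GG)^{-1}f\big\rangle_\mu .\label{eq:sand}
\end{align}
The constants can be chosen uniformly on compact sets of parameters, in particular across the transition.
The two bounds are the same Glauber autocorrelation run at two different speeds.
They hold even though $Q$ creates quantum coherence and $\mL$ is not reversible.
The proof is in Appendix~\ref{app:comp}.

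\section{Phase transition and criticality}\label{sec:trans}

\subsection{Order parameter}

We define the DTC order parameter by the part of Eq.~\eqref{eq:lab} that never decays for a single spin:
\begin{align}
\mtc^2=\lim_{p\to0}\,\lim_{L\to\infty}\,p\,\hat C_{s_0}(p).
\end{align}
The inner limit may be taken as an upper or a lower limit, with the same result.
We find
\begin{align}
\mtc=\begin{cases}
\left[\dfrac{(R-9)(9R-1)}{9(R-1)^2}\right]^{1/8}&(R>9\ \text{or}\ R<1/9),\\[3mm]
0&(1/9\le R\le9).
\end{cases}\label{eq:m}
\end{align}

To derive this, let $R\ge1$.
We use three known facts about the ferromagnet~\eqref{eq:Ising}.
First, as $L\to\infty$, $\mu$ converges to $(\mu_++\mu_-)/2$, the even mixture of the extremal plus and minus states~\cite{Raoufi}.
Second, their magnetizations are $\pm m$, where $m^8=1-(\sinh2K_1\sinh2K_2)^{-2}$ if this is positive and $m=0$ otherwise~\cite{Yang}.
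Third, Glauber dynamics is mixing in each extremal state~\cite{Liggett}.

The Glauber autocorrelation of $s_0$ thus tends to $m^2$ when first $L$ and then time go to infinity, whatever the speed of the dynamics.
After multiplication by $p$, both bounds in Eq.~\eqref{eq:sand} tend to $m^2$, so $\mtc=m$.
Inserting $\sinh2K_2=3/4$ and $\sinh^22K_1=(R-1)^2/4R$ gives Eq.~\eqref{eq:m}.
The case $R<1$ follows by reversing every second column, which sends $R$ to $1/R$.

The magnet is therefore a ferromagnetic DTC for $R>9$, a striped DTC for $R<1/9$, and normal in between.

\subsection{Reentrant transition}

We now take the ohmic bath~\eqref{eq:ohmic}.
The undriven magnet at $b=0$ orders below $\Teq=\Delta/\ln9$.
Suppose that $b=q=0$, $\Lambda\ge\Delta$ and $g_x\le g_y$, as holds for the parameters of Ref.~\cite{CI} in two dimensions.
Then, \emph{at every temperature $T<\Teq$, the magnet is a DTC for all sufficiently small and all sufficiently large $\tau$, and it is normal in an interval between them.}

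For the two ends, we apply dominated convergence to Eq.~\eqref{eq:W}.
As $\tau\to0$, the sidebands leave the bath spectrum and $W(\omega)\to2\pi g_x\tg(\omega)$.
As $\tau\to\infty$, they merge and $W(\omega)\to2\pi(g_x+g_y)\tg(\omega)$.
In both limits, $R\to e^{\Delta/T}>9$.

For the middle, we split the spectrum as $\tg=\tg_0+n_T$, with
\begin{align}
\tg_0(\epsilon)=\max(\epsilon,0)\,e^{-\epsilon^2/2\Lambda^2}\le\Lambda e^{-1/2},\qquad
n_T(\epsilon)=\frac{|\epsilon|\,e^{-\epsilon^2/2\Lambda^2}}{e^{|\epsilon|/T}-1}\le T.
\end{align}
Choose $\tau_0=\pi/(\Delta+\Lambda)$, for which the first sideband can excite a spin and emit energy $\Lambda$ into the bath.
Keeping only that term in $W(-\Delta)$, and using $T\le\Lambda/\ln9$, we have
\begin{align}
W(-\Delta)\ge2\pi\,\frac{4g_y}{\pi^2}\,\Lambda e^{-1/2},\qquad
W(\Delta)\le2\pi\cdot2g_y\Lambda\Big(e^{-1/2}+\frac1{\ln9}\Big).
\end{align}
Hence, at $\tau_0$,
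\begin{align}
R\le\frac{\pi^2}{2}\Big(1+\frac{\sqrt e}{\ln9}\Big)<8.64 .\label{eq:864}
\end{align}
Since $R$ is continuous in $\tau$, it lies in $(1/9,9)$ on some interval.
This proves the reentrance.

Other baths give more transitions.
Fix any $T$, even above $\Teq$, and choose $\omega_0>\max(\Delta,T\ln9)$ with $\omega_0/\Delta$ irrational.
Add to $\tg$ a narrow peak at $\omega_0$, together with its thermal partner at $-\omega_0$.
At $\Omega=(\omega_0\mp\Delta)/k$ with $k>0$ odd, exactly one term in each of $W(\Delta)$ and $W(-\Delta)$ meets a peak.
As the peak height grows, $R\to e^{\pm\omega_0/T}$.
One peak serves any finite set of $k$, and both sequences of intervals are unbounded.
A thermal bath can therefore produce any prescribed number of alternations between the ferromagnetic and striped DTCs.
This is a many-body form of the cooling mechanism of Ref.~\cite{Diermann}.

\subsection{Phase boundary and critical exponents}

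For the ohmic bath, define
\begin{align}
W_0(\omega)=2\pi\sum_kw_k\tg_0(\omega+k\Omega),\qquad N(T,\tau)=2\pi\sum_kw_k\,n_T(\Delta+k\Omega).
\end{align}
Since $n_T$ and $w_k$ are even, $W(\pm\Delta)=W_0(\pm\Delta)+N+q$.
The boundary $R=9$ is thus
\begin{align}
8\,[N(T_c,\tau)+q]=W_0(\Delta)-9W_0(-\Delta).\label{eq:boundary}
\end{align}
The function $N$ increases from $0$ to $\infty$ with $\partial_TN>0$.
Hence there is at most one $T_c(\tau)$, and the ferromagnetic DTC exists exactly for $T<T_c(\tau)$.

On the boundary, $\partial_TR=-8\,\partial_TN/W(-\Delta)\ne0$.
Equation~\eqref{eq:m} gives $\mtc^8\simeq5(R-9)/36$ there, and so
\begin{align}
\mtc\sim(T_c-T)^{1/8}.
\end{align}
For $b=0$, the series~\eqref{eq:W} can be differentiated term by term, so $T_c(\tau)$ is smooth wherever it exists.
By Sard's theorem, for almost every $T$, all solutions of $T_c(\tau_c)=T$ have $T_c'(\tau_c)\neq0$.
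At these temperatures, the reentrant transitions obey
\begin{align}
\mtc\sim|\tau-\tau_c|^{1/8}
\end{align}
on the ordered side.
These laws replace the exponent $1/2$ of Ref.~\cite{CI}.

All equal-time correlations of the base spins are those of Eq.~\eqref{eq:Ising}.
In particular~\cite{WMTB}, the correlation length diverges as $|R-9|^{-1}$, and critical correlations decay as $|j|^{-1/4}$.
On the normal side, $\chi=\sum_j\langle s_0s_j\rangle\sim(9-R)^{-7/4}$.

\subsection{Dynamical criticality}

For $f$ of mean zero, define the relaxation time $u_f=\hat C_f(0)/C_f(0)$, and let $u_f^{G}$ be the same quantity for Glauber dynamics.
Taking $p\to0$ in Eq.~\eqref{eq:sand} gives
\begin{align}
\kappa_2^{-1}u_f^{G}\le u_f\le\kappa_1^{-1}u_f^{G}.\label{eq:relax}
\end{align}
Thus every such relaxation time has the same dependence on $L$ and on the distance from criticality as in the undriven kinetic Ising model, up to bounded factors.
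The DTC transition belongs to model A, with the same dynamical exponent $z$ as Glauber dynamics.
This identification does not require the value of $z$, which is not known exactly.
For the isotropic lattice, $z\ge2$ is proved~\cite{Masaoka} and $z\approx2.17$ numerically~\cite{NB}.

Halperin's variational argument~\cite{Halperin} now gives an explicit bound.
For $M=\sum_js_j$, we have $\langle M,\GG M\rangle_\mu\le2L^2$.
The Cauchy-Schwarz inequality then yields $u_M^G\ge\langle M^2\rangle/2L^2$.
Since the correlations are nonnegative for $R\geq1$, the lower limit of the right-hand side is at least $\chi/2$.
Just above $T_c$, therefore,
\begin{align}
\liminf_{L\to\infty}u_M\ge\mathrm{const}\times(T-T_c)^{-7/4},
\end{align}
which excludes the mean-field divergence $|T-T_c|^{-1}$.

\section{Rigidity of time crystal}\label{sec:rigid}

The solution already contains three kinds of perturbation, and we can read off their effects.

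The systematic pulse error $h$ and the Hamiltonian $V(t)$ enter only through $Q$.
They change the dynamics and the constants in Eq.~\eqref{eq:sand}.
They leave $\mtc$, the phase boundary and the exponents exactly unchanged, however large $h$ and $V$ are compared with $W$.
In the notation of Ref.~\cite{CI}, this covers pulse angles $\pi(1+\epsilon)$ with any fixed ratio $\epsilon/\lambda$, subject to Eq.~\eqref{eq:NR}.

Random pulse errors add $q$ to every rate.
A ferromagnetic DTC survives exactly for
\begin{align}
q<q_c=\tfrac18\big[W(\Delta)-9W(-\Delta)\big]_{q=0},
\end{align}
and it disappears continuously as $\mtc\sim(q_c-q)^{1/8}$.

The field $b$ breaks the Ising symmetry of the Hamiltonian and is not assumed small.
It changes only the weights $w_k$, so Eq.~\eqref{eq:m} still holds.
Appendix~\ref{app:limit} gives $w_0=g_x\sin^2(b\tau)/(b\tau)^2$, which implies $R\to e^{\Delta/T}$ as $\tau\to0$ at $q=0$.
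For $T<\Teq$, sufficiently frequent pulses thus sustain the DTC in any longitudinal field.

\section{Experimental realizations}\label{sec:ex}

The constraint is the limit $J_0\to\infty$ of a magnet with two-body Ising couplings only.
For ideal pulses and finite $J_0$, Eq.~\eqref{eq:W} still gives the flip rates.
A flip out of the allowed set costs at least $4J_0-\Delta$, and $W(\omega)\to0$ as $\omega\to-\infty$.
On any fixed lattice and time interval, the constrained dynamics is therefore recovered as $J_0\to\infty$.

This points to strongly frustrated sawtooth chains with a weaker coupling between their base spins.
For $J=5$\,meV and $\Lambda=50$\,meV, one of the parameter sets of Ref.~\cite{CI}, we have $\Teq\approx106$\,K and $\tau_0\approx30$\,fs.
The two rates $W(\pm\Delta)$ are local quantities.
Measuring them would predict the whole curve~\eqref{eq:m} without a fitted parameter.

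\section{Discussions and conclusions}\label{sec:fin}

We have solved a short-range DTC in a thermal bath, including the sidebands through which the pulses heat or cool it.
The reentrance predicted in Ref.~\cite{CI} survives all spatial fluctuations in this model.
The critical behavior changes from mean-field to that of the two-dimensional kinetic Ising model, both statically and dynamically.

We note two limits of these results.
First, we take $\lambda\to0$ before $L\to\infty$, and the pulse errors scale with $\lambda$.
We have not proved an infinite lifetime at fixed $\lambda>0$, which is the kind of stability that Toom-type constructions address.
Nor have we treated the time quasicrystal that Ref.~\cite{CI} finds at larger errors.

Second, our lattice differs from the plain square lattice of Ref.~\cite{CI}.
That model has two transition energies, $4J$ and $8J$.
Its rates are reversible only if $W(8J)/W(-8J)=[W(4J)/W(-4J)]^2$, and otherwise they define a nonequilibrium Ising model of the family in Ref.~\cite{Oliveira}.
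We expect the same universality class there, but our argument does not establish it.

\appendix

\section{Derivation of the weak-coupling generator}\label{app:limit}

\subsection{Averaging}

We use the secular averaging of Davies~\cite{Davies}.
Let $v(t)=(-1)^{\lfloor t/\tau\rfloor}$ and $\phi(t)=\int_0^tv(t')dt'$.
Then
\begin{align}
U(t,0)=F^{\lfloor t/\tau\rfloor}\,e^{-ib\phi(t)\sum_i\sigma_i^z}\,e^{-iH_0t},\qquad U(2\tau,0)=e^{-2i\tau H_0}.
\end{align}
Let $\mU$ be conjugation by $U(2\tau,0)$.
The error~\eqref{eq:err}, averaged over $\xi$, is the map
\begin{align}
1-i\lambda h\sum_i[\sigma_i^x,\,\cdot\,]+\lambda q\tau\sum_iD[\sigma^x_i]+O(\lambda^{3/2}),
\end{align}
where $D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$.
The full evolution over $2\tau$ is therefore $\Phi=\mU[1+2\tau\lambda\mK+O(\lambda^{3/2})]$, with $\mK$ independent of $\lambda$.

Consequently, $\mU^{-n}\Phi^n$ is the ordered product of the factors $1+2\tau\lambda\,\mU^{-l}\mK\mU^l+O(\lambda^{3/2})$, $0\le l<n$.
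The map $\mU$ is diagonalizable with unimodular eigenvalues.
Hence the mean of $\mU^{-l}\mK\mU^l$ over any $\ell$ consecutive values of $l$ is $\mL+O(1/\ell)$, where $\mL$ is the long-time average of the interaction-picture generator.

With $\ell=\lceil\lambda^{-1/2}\rceil$, each block of $\ell$ factors equals $e^{2\tau\lambda\ell\mL}+O(\lambda)$.
For bounded $\lambda t$, there are $O(\lambda^{-1/2})$ blocks and all partial products are bounded.
The evolution is thus $e^{\lambda t\mL}+O(\lambda^{1/2})$ at fixed $L$.

\subsection{Form of the generator}

Write $\sigma_i^\pm=\sum_{\omega=0,\pm\Delta}S_i^\pm(\omega)$, where $S_i^\pm(\omega)$ lowers $H_0$ by $\omega$.
In the interaction picture, $\sigma_i^z$ becomes $v(t)\sigma_i^z$.
For $\mu=x,y$, the operator $\sigma_i^\mu$ becomes
\begin{align}
\sum_\omega e^{-i\omega t}\big[f_\mu(t)S_i^+(\omega)+f^*_\mu(t)S_i^-(\omega)\big],\qquad f_x=e^{2ib\phi},\quad f_y=-iv\,e^{2ib\phi}.\label{eq:int}
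\end{align}
Expand $f_\mu(t)=\sum_kc_{\mu,k}e^{-ik\Omega t}$.
Since $|f_\mu|=1$, we have $\sum_k|c_{\mu,k}|^2=1$.
Since $\phi(t+\tau)=\tau-\phi(t)$, we have $f_\mu(t+\tau)=e^{2ib\tau}f_\mu^*(t)$, and hence $|c_{\mu,k}|=|c_{\mu,-k}|$.

The component of Eq.~\eqref{eq:int} at frequency $\nu=\omega+k\Omega$ is
\begin{align}
A_\nu=c_{\mu,k}S_i^+(\omega)+c^*_{\mu,-k}S_i^-(\omega).\label{eq:jump}
\end{align}
By Eq.~\eqref{eq:NR}, distinct pairs $(\omega,k)$ have distinct frequencies.
The time average of the corresponding bath term in Eq.~\eqref{eq:BR} is, by Parseval's identity,
\begin{align}
g_\mu\sum_\nu\Big(2\pi\tg(\nu)D[A_\nu]-i\,\mathrm{Im}\,\hat\gamma(\nu)\,[A_\nu^\dagger A_\nu,\,\cdot\,]\Big),\qquad
\hat\gamma(\nu)=\int_0^\infty dt\,\gamma(t)e^{i\nu t}.
\end{align}
The random errors average to $q/2$ times a sum of dissipators over $\omega$ and over $t=0,\tau$.
Their jump operators are the brackets in Eq.~\eqref{eq:int} with $\mu=x$.

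Each of these jump operators sends a basis state $|\eta\rangle$ either to zero or to a multiple of the flipped state $|\eta^i\rangle$, with a modulus independent of $\eta$.
The map $\eta\mapsto\eta^i$ is injective.
Hence $A_\nu^\dagger A_\nu$ is diagonal, and the dissipators preserve both the diagonal and the off-diagonal matrices.
Adding their rates gives property (iii), with
\begin{align}
w_k=g_x|c_{x,k}|^2+g_y|c_{y,k}|^2 .
\end{align}
Direct integration gives $c_{y,0}=0$ and $|c_{x,0}|=|\sin(b\tau)/b\tau|$.
At $b=0$, the Fourier series of $v$ gives the weights stated below Eq.~\eqref{eq:W}.

The $z$ channel gives property (ii), with $\Gamma=(8g_z/\pi)\sum_{k\,\mathrm{odd}}\tg(k\Omega)/k^2$.

Finally, a component of $V$ or of the $h$ term that lowers $H_0$ by $n\Delta$ has $|n|\le r$ and oscillates at the frequencies $n\Delta+k\Omega$.
By Eq.~\eqref{eq:NR}, only $n=0$ survives the average.
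Averaging neither increases the norm of a term nor enlarges the set of spins that it can change.
The Lamb shift is diagonal and local.
This gives property (i).

If Eq.~\eqref{eq:NR} fails, the dissipator acquires cross terms between different $\omega$.
They vanish on diagonal states, because a configuration determines the energy released by flipping a given spin.
This justifies dropping Eq.~\eqref{eq:NR} for $h=V=0$.

\section{Proof of the comparison with Glauber dynamics}\label{app:comp}

We adapt path comparison~\cite{DSC} and variational bounds for nonreversible Markov processes~\cite{KLO} to the generator~\eqref{eq:L}.
Stars on superoperators denote the Heisenberg picture.
We use $\langle A,B\rangle=\Tr(\rho_*A^\dagger B)$, for which the matrix units $|\eta\rangle\langle\eta'|$ are orthogonal.
We split $A=A_d+A_o$ into its diagonal and off-diagonal parts, and write $P(\eta)=\langle\eta|\rho_*|\eta\rangle$.
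The symbol $\lesssim$ hides constants that depend only on $\Gamma$, on $W(0)$ and $W(\pm\Delta)$, and on the bounds in property (i).

\subsection{Dissipation inequality}

On diagonal operators, $\mD^*$ is a reversible Markov generator.
Its Dirichlet form is
\begin{align}
\mE(\psi)=\frac12\sum_\eta P(\eta)\sum_{i\ \mathrm{allowed}}W(\omega_i(\eta))\,|\psi(\eta^i)-\psi(\eta)|^2,
\end{align}
where $\omega_i(\eta)$ is the energy released by the flip.
For every operator $A$, we claim that
\begin{align}
-\mathrm{Re}\langle A,\mL^*A\rangle\ge\mE(A_d)+2\Gamma\|A_o\|^2.\label{eq:diss}
\end{align}

Since $[Q,\rho_*]=0$, the map $i[Q,\cdot\,]$ is antisymmetric and contributes nothing.
Dephasing multiplies a matrix unit by $-2\Gamma$ times the number of differing spins, and so contributes at least $2\Gamma\|A_o\|^2$.
By property (iii), $\mD^*$ contributes $\mE(A_d)-\mathrm{Re}\langle A_o,\mD^*A_o\rangle$.
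The last term is nonnegative.
Indeed, the Lindblad form implies $\mD^*(B^\dagger B)\ge B^\dagger\mD^*(B)+\mD^*(B^\dagger)B$, and the left-hand side has zero mean in $\rho_*$.
This proves Eq.~\eqref{eq:diss}.

Any base spin can be flipped after its two adjacent apex spins have been adjusted.
For each adjacent triangle, exactly one value of $s_j$ forces the apex, and the forced apex value is also allowed for the other value of $s_j$.
Allowed flips therefore connect all configurations.
The right-hand side of Eq.~\eqref{eq:diss} then vanishes only for multiples of the identity, so $\rho_*$ is unique and attracting.

\subsection{Comparison of quadratic forms}

Let $\mE_G(\psi)=\langle\psi,\GG\psi\rangle_\mu$.
The ratios $\mu(s^j)/\mu(s)$ are bounded, so $\mE_G(\psi)$ is comparable to $\sum_{s,j}\mu(s)|\psi(s^j)-\psi(s)|^2$.

\emph{First comparison.}
For a function $\psi(s)$ of the base spins,
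\begin{align}
\mE(\psi)+\frac{\|[Q,\psi]\|^2}{2\Gamma}\le\kappa_2\,\mE_G(\psi).\label{eq:up}
\end{align}
The bound on $\mE(\psi)$ follows by summing over the apex spins.
For the other term,
\begin{align}
\|[Q,\psi]\|^2=\sum_{\eta,\eta'}P(\eta)\,|Q_{\eta'\eta}|^2\,|\psi(s')-\psi(s)|^2 .
\end{align}
By property (i), the off-diagonal elements of $Q$ are bounded and connect configurations that differ in one bounded region.
Each site belongs to a bounded number of these regions.
We write $\psi(s')-\psi(s)$ as a sum of at most $r$ single-flip differences and apply the Cauchy-Schwarz inequality.
The intermediate configurations have weights comparable to $\mu(s)$, so the sum is $\lesssim\mE_G(\psi)$.

\emph{Second comparison.}
For any function $\psi(\eta)$, let $\bar\psi(s)$ be its conditional mean given $s$.
Then
\begin{align}
\kappa_1\,\mE_G(\bar\psi)\le\mE(\psi).\label{eq:low}
\end{align}
To see this, fix $j$, and let $a'$ denote all apex spins except the two adjacent to $j$.
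Given $s$, the apex spins are independent, so $a'$ has the same conditional law given $s$ and given $s^j$.

Let $\mathcal C$ be the set of allowed configurations obtained from $(s,a')$ by varying $s_j$ and those two apex spins.
It has at most eight elements and is connected by allowed flips, as shown above.
The difference $\bar\psi(s)-\bar\psi(s^j)$ is an average over $a'$ of differences between two convex combinations of the values of $\psi$ on $\mathcal C$.
Therefore,
\begin{align}
\mu(s)\,|\bar\psi(s)-\bar\psi(s^j)|^2\le7\sum_{a'}P(s,a')\sum_{\eta,\eta^i\in\mathcal C}|\psi(\eta^i)-\psi(\eta)|^2 .
\end{align}
Every $\eta\in\mathcal C$ has $P(s,a')\lesssim P(\eta)$.
When we sum over $s$ and $j$, each allowed flip occurs a bounded number of times.
This proves Eq.~\eqref{eq:low}.

\subsection{Resolvent bounds}

Let $A=(p-\mL^*)^{-1}f$, which is Hermitian.
Then $\hat C_f(p)=\langle f,A\rangle$ is real.
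Pairing $f=(p-\mL^*)A$ with $A$ and using Eq.~\eqref{eq:diss}, we obtain
\begin{align}
\hat C_f(p)\ge p\|A\|^2+\mE(A_d)+2\Gamma\|A_o\|^2.\label{eq:key}
\end{align}

For the upper bound, let $\bar A(s)$ be the conditional mean of $A_d$.
It satisfies $\langle f,\bar A\rangle=\hat C_f(p)$ and $\|\bar A\|\le\|A\|$.
Equations~\eqref{eq:key} and \eqref{eq:low} give
\begin{align}
\hat C_f(p)\le2\langle f,\bar A\rangle-p\|\bar A\|^2-\kappa_1\mE_G(\bar A)\le\big\langle f,(p+\kappa_1\GG)^{-1}f\big\rangle_\mu ,
\end{align}
where the last step maximizes over $\bar A$.

For the lower bound, take any real $\psi(s)$.
Since $[Q,\psi]$ is off-diagonal,
\begin{align}
\langle\psi,f\rangle=p\langle\psi,A\rangle+\mE(\psi,A_d)-i\langle[Q,\psi],A_o\rangle ,
\end{align}
where $\mE(\cdot,\cdot)$ is the bilinear form of $\mE$.
The Cauchy-Schwarz inequality, with Eqs.~\eqref{eq:up} and \eqref{eq:key}, gives
\begin{align}
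\langle\psi,f\rangle^2\le\big[p\|\psi\|^2+\kappa_2\mE_G(\psi)\big]\,\hat C_f(p).
\end{align}
Choosing $\psi=(p+\kappa_2\GG)^{-1}f$ completes the proof of Eq.~\eqref{eq:sand}.

\section{Model without a constraint}\label{app:free}

The constraint can be traded for multispin interactions.
Draw the honeycomb lattice as a brick wall, so that each site has two horizontal bonds and one vertical bond.
On each vertical bond, place four unconstrained spins $\eta_1,\dots,\eta_4$, with sum $S$.
Define the variables at the two ends of the bond as
\begin{align}
s=\mathrm{sgn}(S+\eta_1),\qquad s'=\mathrm{sgn}(S-\eta_1),
\end{align}
and let $H_0=-J\sum s_js_{j+\hat x}$ over the horizontal bonds.

For $S\ne0$ both variables equal $\mathrm{sgn}\,S$, while for $S=0$ they are opposite.
A physical flip changes $S$ by $\pm2$, so it changes at most one of them.
The transition energies are again $0$ and $\pm\Delta$, and a pulse reverses every $s_j$.
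Appendix~\ref{app:limit} and Eq.~\eqref{eq:Gibbs} thus hold unchanged.
So does Appendix~\ref{app:comp}, with $\mathcal C$ the sixteen states of one cell and the constant $7$ replaced by $15$.

Of these sixteen states, ten have $s=s'$.
The $s_j$ therefore form a honeycomb Ising model with horizontal coupling $K_1=\frac14\ln R$ and vertical coupling $K_3$, where $\tanh K_3=1/4$.
Its critical condition~\cite{Houtappel} is $\tanh^2K_1+2\tanh K_1\tanh K_3=1$, which gives
\begin{align}
R_c=(4+\sqrt{17})^2 .
\end{align}
The order parameter is the spontaneous magnetization of this model, and Eq.~\eqref{eq:relax} holds as before.
Since $R_c>9$, Eq.~\eqref{eq:864} proves reentrance at every $T<\Delta/\ln R_c$.

\end{document}
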